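\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{\bf Definition}
\newtheorem*{remarks}{\sc Remarks}
\newtheorem*{remark*}{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Feller generators via Gaussian hypercontractivity]{Feller generators with form-bounded drifts via Gaussian hypercontractivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kinzebulatov and Sem\"enov proved by De Giorgi's method that $-\Delta+b\cdot\nabla$ has a realization $\Lambda$ generating a Feller semigroup whenever the drift $b$ has form-bound $\delta<4$. We give a short proof. One differential inequality, based on the Gaussian logarithmic Sobolev inequality, yields the pointwise bounds
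$$
C^{-1}\big(e^{t\Delta}\sqrt f\,\big)^2\le e^{-t\Lambda}f\le C\big(e^{t\Delta}f^p\big)^{1/p},\qquad f\ge0,\quad t\le 1,\quad p>\tfrac{2}{2-\sqrt\delta},
$$
and these replace all of De Giorgi's theory.

We also reprove their theorem on the Orlicz semigroup at $\delta=4$, with compact support of $b$ relaxed to square integrability.
\end{abstract}

\maketitle

\section{Introduction}

\textbf{1.~}How much regularity theory is needed to construct a diffusion in $\mathbb R^d$, $d\geq3$, whose drift has critical singularities? We consider this question for the operator $-\Delta+b\cdot\nabla$ and the following class of drifts.

\begin{definition}
Let $\delta>0$. We call $b\in[L^2_{\loc}]^d$ form-bounded, and write $b\in\mathbf F_\delta$, if there is a constant $c=c(\delta)\geq 0$ with
\begin{equation}\label{fbd}
\|b\varphi\|_2^2\le\delta\|\nabla\varphi\|_2^2+c\|\varphi\|_2^2,\qquad\varphi\in W^{1,2}.
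\end{equation}
An \emph{admissible approximation} of $b$ is a sequence of bounded smooth vector fields $b_n$ that converge to $b$ in $L^2_{\loc}$ and satisfy \eqref{fbd} with the same $\delta$ and $c$.
\end{definition}

Mollifications $b_n=\gamma_n\ast b$ are admissible: one has $|b_n|^2\le\gamma_n\ast|b|^2$, and \eqref{fbd} is translation invariant. The basic example of a drift in $\mathbf F_\delta$ is $b(x)=\sqrt\delta\,\frac{d-2}{2}|x|^{-2}x$. It shows that $4$ is the best dimension-free threshold for solvability of the associated SDE \cite{KiS_sharp}.

\medskip

\textbf{2.~}For $\delta<1\wedge 4(d-2)^{-2}$, a Feller semigroup was constructed by Kovalenko and Sem\"enov \cite{KoS}, and later by a different method in \cite{Ki2}. For all $\delta<4$, martingale solutions were obtained in \cite{KiS_sharp}, and the Feller semigroup in the paper \cite{KiS} by Kinzebulatov and Sem\"enov. The latter also treats $\delta=4$ in an Orlicz space, continuing \cite{Ki_Orlicz}.

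The construction of the Feller semigroup in \cite{KiS} combines the $L^p$ Caccioppoli inequalities of \cite{Ki_multi}, two De Giorgi iterations, De Giorgi's measure lemma, a weighted resolvent estimate, the $L^p$ convergence theorem of \cite{KoS}, and Trotter's theorem. To our knowledge, De Giorgi's method has remained the only route to the whole range $\delta<4$. It is used again in \cite{KV}, while the recent energy approach of \cite{LZ} requires small $\delta$.

\medskip

\textbf{3.~}We give new proofs of both main results of \cite{KiS}. In brief, they are the following.

\begin{theorem*}
Let $b\in\mathbf F_\delta$.

\smallskip

Theorem \ref{thm1}: For $\delta<4$, the semigroups with drifts $b_n$ converge in $C_\infty$ to a strongly continuous Feller semigroup, which is the same for all admissible approximations.

\smallskip

Theorem \ref{thm2}: For $\delta\le4$ and $|b|\in L^2$, the analogous statement holds in the Orlicz space of the function $\cosh-1$.
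\end{theorem*}

Apart from textbook material, such as the theory of bounded smooth drifts, the only result we use is the Gaussian logarithmic Sobolev inequality.

\medskip

\textbf{4.~}Here is the idea. Let $u>0$ solve $(\partial_t-\Delta+b\cdot\nabla)u=0$, $u(0)=f$, and consider
$$
N(s)=\frac1q\log e^{s\Delta}\big[u(t-s)^q\big](x),\qquad 0<s\le t.
$$
This function connects $\log u(t,x)$, at $s=0$, with $\frac1q\log e^{t\Delta}f^q(x)$, at $s=t$. For a suitable constant $q$, condition \eqref{fbd} gives
$$
(q-1)N'(s)\ge-\frac c2-\frac{\delta d}{8s}.
$$
The right-hand side just fails to be integrable at $s=0$. If we let $|q-1|$ grow like $s^{-\varepsilon}$, the resulting bound on $N'$ is integrable. Moving $q$ produces an entropy term. By the logarithmic Sobolev inequality, this term fits into the room left by the strict inequality $\delta<4$. The choice $q\to+\infty$ bounds $u(t,x)$ from above, and the choice $q\to-\infty$ bounds it from below.

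Several ideas here are borrowed. Differentiation of a norm with a moving exponent is due to Gross \cite{G}. Davies and Simon \cite{DS} let the exponent run to infinity, and reverse hypercontractivity is due to Borell \cite{B}. For $b=0$, the function $N$ with $q-1$ proportional to $1/s$ appears in Bakry, Bolley and Gentil \cite[Theorem 3.1]{BBG}; this is the closest precedent for our main lemma. Deducing H\"older continuity from a moment bound and an overlap bound goes back to Nash \cite{N}. His Gaussian-weighted functionals were applied to form-bounded drifts, under further conditions on ${\rm div}\,b$, in \cite{KiS_heat}. Finally, the device of estimating the exponential of a large multiple of $u_n-u_m$ comes from the Orlicz theory in \cite{Ki_Orlicz,KiS}. The new ingredient is Proposition \ref{comp}.

\subsection*{Notations}
Functions are real-valued, $\langle h\rangle:=\int_{\mathbb R^d}h\,dy$ and $\langle g,h\rangle:=\langle gh\rangle$. We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R^d)$ and $B_r(x)$ for an open ball, with $B_r:=B_r(0)$. The space $C_\infty$ consists of continuous functions tending to zero at infinity and carries the sup-norm. Put
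$$
k_s(y):=(4\pi s)^{-\frac d2}e^{-\frac{|y|^2}{4s}},\qquad
p_\delta:=\frac{2}{2-\sqrt\delta},\qquad \omega_p:=\frac{c}{2(p-1)}.
$$
Constants never depend on $n$.

\section{Feller semigroup for $\delta<4$}

Let $b_n$ be an admissible approximation of $b$, and let $\Lambda_n:=-\Delta+b_n\cdot\nabla$. We recall the classical facts that we need. The semigroup $e^{-t\Lambda_n}$ is strongly continuous on $C_\infty$ and is given by probability kernels. If $f\in C_c^\infty+\mathbb R$, then $u_n(t)=e^{-t\Lambda_n}f$ is a smooth solution of $(\partial_t+\Lambda_n)u_n=0$ for $t>0$, and $u_n$, $\nabla u_n$ are bounded and continuous on each strip $[0,T]\times\mathbb R^d$. If $f\in C_c^\infty$, then also $u_n\in C^1([0,T],L^2)\cap C([0,T],W^{2,2})$.

Let $\mathbb P^n_x$ be the law on $C([0,\infty[,\mathbb R^d)$ of the corresponding diffusion started at $x$. Fix any $\sigma>0$ and put $\rho_x(y):=(1+\sigma|y-x|^2)^{-\frac d2-1}$.

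\begin{theorem}\label{thm1}
Let $b\in\mathbf F_\delta$, $\delta<4$.

\smallskip

{\rm(\textit{i})} The operators $e^{-t\Lambda_n}$ converge strongly in $C_\infty$, locally uniformly in $t\ge0$, to a strongly continuous Feller semigroup $e^{-t\Lambda}$ given by probability kernels. Every $g\in D(\Lambda)$ lies in $W^{1,2}_{\loc}$, and $\Lambda g=-\Delta g+b\cdot\nabla g$ in the sense of distributions.

\smallskip

{\rm(\textit{ii})} All admissible approximations give the same semigroup.

\smallskip

{\rm(\textit{iii})} For $f\in L^\infty$, $t>0$ and $\mu>0$, the functions $e^{-t\Lambda}f$ and $(\mu+\Lambda)^{-1}f$ are H\"older continuous, and $\|(\mu+\Lambda)^{-1}f\|_\infty\le\mu^{-1}\|f\|_\infty$. If $r>p_\delta\vee\frac d2$ and $\mu\geq2(\omega_r+1)$, then $(\mu+\Lambda)^{-1}$ maps $L^r$ into $C_\infty$, and
\begin{equation}\label{res}
\|(\mu+\Lambda)^{-1}f\|_\infty\le C\mu^{-1+\frac d{2r}}\sup_{x\in\frac12\mathbb Z^d}\langle|f|^r\rho_x\rangle^{\frac1r}.
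\end{equation}

\smallskip

{\rm(\textit{iv})} For $p_\delta\le p\le q\le\infty$, $p<\infty$,
$$
\|e^{-t\Lambda}f\|_q\le C_{\delta,d}\,e^{\omega_pt}\,t^{-\frac d2(\frac1p-\frac1q)}\|f\|_p.
$$

{\rm(\textit{v})} For every $x$, the laws $\mathbb P_x^n$ converge weakly. Their limits $\mathbb P_x$ form a Markov family with transition semigroup $e^{-t\Lambda}$.
\end{theorem}

\begin{remarks}
1.~The resolvent estimate in \cite[Theorem 2.1]{KiS} is stated for $p\geq2$, $p>p_\delta$, $1<\theta<\frac d{d-2}$ and $\theta'=\frac{\theta}{\theta-1}$. Its right-hand side is a sum of two terms, one of which is $\mu^{-\beta/p}\langle|f|^{p\theta'}\rho_x\rangle^{1/p\theta'}$ with $0<\beta<1$. It follows from \eqref{res} with $r=p\theta'$, because $\theta'>\frac d2$ gives $1-\frac d{2r}>1-\frac1p>\frac\beta p$.

\smallskip

2.~The martingale solutions of \cite{KiS_sharp} are constructed as weak limit points of $\mathbb P^n_x$. So, by (\textit{v}), they coincide with $\mathbb P_x$ and determine the Feller semigroup $e^{-t\Lambda}$.

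\smallskip

3.~For $\delta<1\wedge4(d-2)^{-2}$, the statement in \cite{KiS} also quotes the gradient and Bessel potential estimates of \cite{KoS,Ki2} for the $L^q$ resolvent. On $C_c^\infty$, that resolvent and ours are limits of the same sequence $(\mu+\Lambda_n)^{-1}$, so those estimates hold for $\Lambda$ as they stand. We neither use nor reprove them. Assertion (\textit{iv}), which \cite{KiS} quotes from earlier work (see \cite{KiS_theory}), is proved below.
\end{remarks}

\section{Semigroup in Orlicz space at $\delta=4$}

Let $\Phi(z):=\cosh z-1$ and $\|f\|_\Phi:=\inf\{a>0\mid\langle\Phi(f/a)\rangle\le1\}$. Denote by $L_\Phi$ the closure of $C_c^\infty$ in this norm. Since $\Phi(z)\ge z^2/2$, the space $L_\Phi$ embeds continuously in $L^2$.

\begin{theorem}\label{thm2}
Let $b\in\mathbf F_4$ and $|b|\in L^2$. Let $b_n$ be an admissible approximation with $\|b_n-b\|_2\to0$, and put $\omega:=\frac c2+2\sup_n\|b_n\|_2^2$.

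\smallskip

{\rm(\textit{i})} Each $e^{-t\Lambda_n}$ is a positivity preserving strongly continuous semigroup on $L_\Phi$, of norm at most $e^{\omega t}$.

\smallskip

{\rm(\textit{ii})} These semigroups converge strongly in $L_\Phi$, locally uniformly in $t\geq0$, to a semigroup $e^{-t\Lambda}$ with the same properties. For $f\in L_\Phi$, the function $u(t)=e^{-t\Lambda}f$ belongs to $L^2_{\loc}([0,\infty[,W^{1,2})$ and satisfies
\begin{equation}\label{weak}
\int_0^\infty\big(-\langle u,\partial_t\psi\rangle+\langle\nabla u,\nabla\psi\rangle+\langle b\cdot\nabla u,\psi\rangle\big)dt=0
\end{equation}
for all $\psi\in C_c^1(]0,\infty[\times\mathbb R^d)$.

\smallskip

{\rm(\textit{iii})} All such approximations give the same semigroup.
\end{theorem}

\begin{remark*}
In \cite[Theorem 3.1]{KiS}, the fields $b$ and $b_n$ are supported in a ball $B_R$. Testing \eqref{fbd} with a cutoff function then bounds $\|b\|_2$, $\|b_n\|_2$, and hence $\omega$, in terms of $d$, $c$ and $R$. So that theorem is a special case of Theorem \ref{thm2}.
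\end{remark*}

\section{Proof of Theorem \ref{thm1}}

For a fixed point $x$ we write
$$
\langle h\rangle_s:=\langle k_s(\cdot-x)h\rangle=e^{s\Delta}h(x).
$$
We need three facts about this average. First, if $w(\tau,y)$ is smooth, and $w$ and $(\Delta-\partial_\tau)w$ are bounded, then integration by parts gives
\begin{equation}\label{diff}
\frac d{ds}\langle w(t-s)\rangle_s=\big\langle[(\Delta-\partial_\tau)w](t-s)\big\rangle_s.
\end{equation}
Next, let $v\in C^1$ be bounded with bounded gradient. Gross's logarithmic Sobolev inequality \cite{G} states that
\begin{equation}\label{lsi}
\Big\langle v^2\log\frac{v^2}{\langle v^2\rangle_s}\Big\rangle_s\le4s\langle|\nabla v|^2\rangle_s.
\end{equation}
Finally,
\begin{equation}\label{gfb}
\langle|b_n|^2v^2\rangle_s\le\delta\langle|\nabla v|^2\rangle_s+K(s)\langle v^2\rangle_s,\qquad K(s):=c+\frac{\delta d}{4s}.
\end{equation}
This is \eqref{fbd} for $\varphi=v\chi$, where $\chi=\sqrt{k_s(\cdot-x)}$. Indeed,
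$$
\|\nabla(v\chi)\|_2^2=\langle\chi^2|\nabla v|^2\rangle-\langle v^2\chi\Delta\chi\rangle,\qquad
-\Delta\chi=\Big(\frac d{4s}-\frac{|\cdot-x|^2}{16s^2}\Big)\chi\le\frac d{4s}\chi.
$$

In Sections \ref{comp_sect} and \ref{holder_sect} we fix $n$ and write $P_t:=e^{-t\Lambda_n}$.

\subsection{Comparison with the heat semigroup}\label{comp_sect}

\begin{lemma}\label{mono}
Let $p>0$, $p\ne1$ and $\varepsilon\geq0$ satisfy
\begin{equation}\label{eps}
2\varepsilon\le1-\frac\delta4\max\Big\{1,\frac{p^2}{(p-1)^2}\Big\}.
\end{equation}
Let $f\in C_c^\infty+\mathbb R$, $\inf f>0$, and $u(\tau)=P_\tau f$. For $0<s\le t$ put
$$
q(s):=1+(p-1)\Big(\frac ts\Big)^\varepsilon,\qquad N(s):=\frac1{q(s)}\log\big\langle u(t-s)^{q(s)}\big\rangle_s .
$$
Then $(q-1)N'\ge-\frac12K$ at every $s\in\,]0,t[$ with $q(s)\neq0$.
\end{lemma}

\begin{proof}
Write $u=u(t-s)$ and $Z=\langle u^q\rangle_s$. Let $\nu(h):=Z^{-1}\langle hu^q\rangle_s$, which is a probability average, and put
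$$
E:=\nu(|\nabla\log u|^2),\qquad H:=\nu\big(\log(u^q/Z)\big).
$$
For constant $q$, the equation gives
$$
(\Delta-\partial_\tau)u^q=qu^q\big[(q-1)|\nabla\log u|^2+b_n\cdot\nabla\log u\big].
$$
Hence, by \eqref{diff},
$$
N'=\frac{q'}{q^2}H+(q-1)E+\nu(b_n\cdot\nabla\log u).
$$
Inequalities \eqref{lsi} and \eqref{gfb} with $v=u^{q/2}$ read
$$
H\le sq^2E,\qquad\nu(|b_n|^2)\le\frac{\delta q^2}4E+K.
$$
Since $sq'=-\varepsilon(q-1)$, we obtain
\begin{align*}
(q-1)N'&\ge(1-\varepsilon)(q-1)^2E-\frac12(q-1)^2E-\frac12\nu(|b_n|^2)\\
&\ge\frac12\Big[1-2\varepsilon-\frac\delta4\frac{q^2}{(q-1)^2}\Big](q-1)^2E-\frac K2.
\end{align*}
The number $\frac q{q-1}=1+\frac{(s/t)^\varepsilon}{p-1}$ lies between $1$ and $\frac p{p-1}$. So the bracket is non-negative by \eqref{eps}.
\end{proof}

\begin{proposition}\label{comp}
Let $\delta<4$ and $p>p_\delta$. For all Borel $f\ge0$ and $t>0$, at every point,
\begin{align}
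P_tf&\le C_p\,e^{\omega_pt}\big(e^{t\Delta}f^p\big)^{\frac1p},\label{up}\\
P_tf&\ge e^{-\frac{2\delta d}{4-\delta}-ct}\big(e^{t\Delta}\sqrt f\,\big)^2.\label{low}
\end{align}
The constant $C_p$ depends only on $d,\delta,p$, and decreases in $p$.
\end{proposition}

\begin{proof}
Let $p>p_\delta$ or $p=\frac12$. In both cases the right-hand side of \eqref{eps} is positive, and we define $\varepsilon>0$ by equality there. Assume first that $f$ is as in Lemma \ref{mono}. The lemma gives
$$
(p-1)N'(s)\ge-\frac12K(s)\Big(\frac st\Big)^\varepsilon.
$$
If $p=\frac12$, then $q$ vanishes at one point. As $\log u$ is bounded, we have $N=\langle\log u\rangle_s+O(q)$, so $N$ is continuous across that point. Integrating over $[s,t]$, we get
$$
(p-1)N(s)\le(p-1)N(t)+\frac{\delta d}{8\varepsilon}+\frac{ct}2 .
$$
For small $s$, the sign of $q(s)$ is that of $p-1$. Therefore Jensen's inequality gives
$$
(p-1)N(s)\ge(p-1)\langle\log u(t-s)\rangle_s\longrightarrow(p-1)\log P_tf(x)\qquad(s\downarrow0).
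$$
Since $N(t)=\frac1p\log e^{t\Delta}f^p(x)$, we arrive at
$$
(p-1)\log\frac{P_tf(x)}{(e^{t\Delta}f^p(x))^{1/p}}\le\frac{\delta d}{8\varepsilon}+\frac{ct}2 .
$$
For $p>p_\delta$ this is \eqref{up} with $C_p=\exp\frac{\delta d}{8\varepsilon(p-1)}$. For $p=\frac12$ it is \eqref{low}.

For fixed $t$ and $x$, these inequalities involve only two probability measures. They extend to bounded Borel $f\geq0$ by bounded approximation almost everywhere with respect to the sum of the two measures, and then to all Borel $f\ge0$ by monotone convergence.
\end{proof}

\subsection{H\"older continuity}\label{holder_sect}

\begin{proposition}\label{holder}
Let $\delta<4$. There are $C$ and $\alpha\in\,]0,1[$, depending only on $d,\delta,c$, such that for bounded Borel $f$
\begin{equation}\label{hol}
|P_tf(x)-P_tf(y)|\le C\|f\|_\infty\Big(\frac{|x-y|}{\sqrt{t\wedge1}}\Big)^\alpha .
\end{equation}
\end{proposition}

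\begin{proof}
1.~Let $t\le1$. By \eqref{up} with $p=2p_\delta$,
\begin{equation}\label{mom}
\big(P_t|\cdot-x|\big)(x)\le C_0\sqrt t .
\end{equation}
Next, let $0\le h\le1$ and $|x-y|\le\sqrt t$. By \eqref{low} and $\sqrt{1-h}+\sqrt h\ge1$,
\begin{align*}
P_t(1-h)(x)+P_th(y)&\ge C^{-1}\big(e^{t\Delta}\sqrt{1-h}\,(x)+e^{t\Delta}\sqrt h\,(y)\big)^2\\
&\ge C^{-1}\big\langle k_t(\cdot-x)\wedge k_t(\cdot-y)\big\rangle^2.
\end{align*}
By scaling, the last expression is bounded below by a positive constant. So, for some $\kappa\in\,]0,\frac12[$,
\begin{equation}\label{overlap}
P_th(x)-P_th(y)\le1-2\kappa .
\end{equation}

2.~Put $\osc(h,r):=\sup_{|x-y|\le r}|h(x)-h(y)|$ and $M:=3(2C_0+1)/\kappa$. We claim that for every bounded Borel $h$
\begin{equation}\label{osc}
\osc(P_{r^2}h,r)\le(1-\kappa)\osc(h,Mr),\qquad0<r\le1.
\end{equation}
Let $|x-y|\le r$ and $R=Mr$. If $h$ is not constant, we may rescale it and add a constant so that $\osc(h,R)=1$ and $0\le h\le1$ on $B_{R/2}(x)$. Then $\tilde h:=(h\vee0)\wedge1$ equals $h$ on this ball. At points $z$ outside the ball,
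$$
|h(z)-\tilde h(z)|\le|h(z)-h(x)|\le1+\frac{|z-x|}R\le\frac{3|z-x|}R .
$$
Applying \eqref{overlap} to $\tilde h$, and \eqref{mom} at $x$ and at $y$, we find
$$
P_{r^2}h(x)-P_{r^2}h(y)\le1-2\kappa+\frac3R(2C_0r+r)=1-\kappa .
$$
This proves \eqref{osc}.

\smallskip

3.~Let $t>0$. We may assume that $0<r:=|x-y|\le\sqrt{t\wedge1}$. Let $m$ be the largest integer with $M^mr\le\sqrt{t\wedge1}$. Then $\sum_{j=0}^{m-1}(M^jr)^2\le t$, so the semigroup law and $m$ applications of \eqref{osc} give
$$
\osc(P_tf,r)\le2(1-\kappa)^m\|f\|_\infty.
$$
This implies \eqref{hol} with $\alpha$ defined by $M^{-\alpha}=1-\kappa$.
\end{proof}

\subsection{Convergence in $L^2_{\loc}$}

The next step includes $\delta=4$ and serves both theorems.

\begin{proposition}\label{conv}
Let $\delta\le4$, $f\in C_c^\infty$ and $u_n(t)=e^{-t\Lambda_n}f$. For all $R,T>0$, the sequence $u_n$ converges in $C([0,T],L^2(B_R))$. Its limit $u$ does not depend on the admissible approximation, solves \eqref{weak}, and satisfies
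\begin{equation}\label{grad}
\int_0^T\!\!\int_{B_R}|\nabla u|^2\,dy\,dt\le C_{R,T}\|f\|_\infty^2 .
\end{equation}
\end{proposition}

\begin{proof}
Take $x=0$, $t\le T$ and $s\in[1,1+t]$, and evaluate all solutions at time $1+t-s$. Put $K_1:=K(1)\geq K(s)$. By \eqref{gfb} with $v=1$, we have $\langle|b_n|^2\rangle_s\le K_1$. Hence
$$
\frac d{ds}\langle u_n^2\rangle_s=2\big\langle|\nabla u_n|^2+u_nb_n\cdot\nabla u_n\big\rangle_s\ge\langle|\nabla u_n|^2\rangle_s-K_1\|f\|_\infty^2,
$$
and so
\begin{equation}\label{gradn}
\int_1^{1+t}\langle|\nabla u_n|^2\rangle_s\,ds\le(1+K_1T)\|f\|_\infty^2 .
\end{equation}
Moreover, $\langle|b_n-b_m|^2\rangle_s\to0$ as $n,m\to\infty$. Indeed, the integral over any ball $B_L$ tends to zero. Outside $B_L$ we have $k_s\le2^{d/2}e^{-L^2/8s}k_{2s}$, while $\langle|b_n-b_m|^2\rangle_{2s}\le4K_1$. By \eqref{gradn}, the Cauchy--Schwarz inequality and dominated convergence,
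$$
\eta_{nm}:=\sup_{t\le T}\int_1^{1+t}\big\langle|b_n-b_m||\nabla u_m|\big\rangle_s\,ds\longrightarrow0 .
$$

Now fix $\lambda\ne0$. Put $h:=\lambda(u_n-u_m)$ and $A:=|\lambda|e^{2|\lambda|\|f\|_\infty}$. By \eqref{diff},
\begin{align*}
\frac d{ds}\langle e^h\rangle_s&=\big\langle e^h\big(|\nabla h|^2+b_n\cdot\nabla h+\lambda(b_n-b_m)\cdot\nabla u_m\big)\big\rangle_s\\
&\ge\frac12\big\langle e^h(|\nabla h|^2-|b_n|^2)\big\rangle_s-A\big\langle|b_n-b_m||\nabla u_m|\big\rangle_s .
\end{align*}
By \eqref{gfb} with $v=e^{h/2}$ and $\delta\le4$, the first term on the last line is at least $-\frac12K_1\langle e^h\rangle_s$. At $s=1+t$ we have $h=0$, so Gronwall's lemma gives
$$
\langle e^{h(t)}\rangle_1\le e^{K_1T/2}(1+A\eta_{nm}).
$$
Use this for $\pm\lambda$, together with $h^2\le e^h+e^{-h}$:
$$
\limsup_{n,m\to\infty}\ \sup_{t\le T}\big\langle(u_n(t)-u_m(t))^2\big\rangle_1\le2\lambda^{-2}e^{K_1T/2}.
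$$
Letting $\lambda\to\infty$ proves the convergence. Two admissible approximations can be interlaced into a single one, so they have the same limit.

By \eqref{gradn}, $\nabla u_n\to\nabla u$ weakly in $L^2(]0,T[\times B_R)$, and \eqref{grad} holds. Since $b_n\to b$ strongly in $L^2(B_R)$, the equation for $u_n$ passes to the limit and gives \eqref{weak}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}, completed}

(\textit{i}), (\textit{ii}) Let $f\in C_c^\infty$ and $u_n(t)=e^{-t\Lambda_n}f$. We show that $u_n$ is uniformly Cauchy on $[0,T]\times\mathbb R^d$. By \eqref{mom},
$$
\|u_n(t)-f\|_\infty\le C_0\sqrt t\,\|\nabla f\|_\infty,\qquad t\le1,
$$
so it suffices to consider $t\in[\tau,T]$ with $\tau>0$. For such $t$, the functions $u_n(t,\cdot)$ are equicontinuous by \eqref{hol}, and they vanish at infinity uniformly by \eqref{up}.

Suppose that $|u_n-u_m|(t,x)\ge\eta>0$. Then $x$ lies in a fixed ball, and $|u_n-u_m|(t,\cdot)\ge\eta/2$ on a ball of fixed radius around $x$. Proposition \ref{conv} rules this out for large $n,m$.

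The operators $e^{-t\Lambda_n}$ are contractions, so the convergence extends to all $f\in C_\infty$. The limit inherits positivity, contractivity, the semigroup law and strong continuity. By Proposition \ref{conv}, it does not depend on the approximation.

For fixed $t$ and $x$, the kernels of $e^{-t\Lambda_n}$ are tight by \eqref{up}. Hence they converge weakly to a probability kernel representing $e^{-t\Lambda}$. Estimates \eqref{up}, \eqref{low} and \eqref{hol} pass to $e^{-t\Lambda}$, first for bounded continuous $f$, and then for Borel $f$ as at the end of the proof of Proposition \ref{comp}.

By density, \eqref{weak} and \eqref{grad} hold for $u(t)=e^{-t\Lambda}f$ with any $f\in C_\infty$. By the semigroup law, \eqref{grad} holds on all unit time intervals with one constant. We may therefore take the Laplace transform in \eqref{weak}. It shows that $g=(1+\Lambda)^{-1}f$ lies in $W^{1,2}_{\loc}$ and solves $g-\Delta g+b\cdot\nabla g=f$.

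\smallskip

(\textit{iii}), (\textit{iv}) These follow by integrating the pointwise bounds. The computations are in Appendix \ref{app}.

\smallskip

(\textit{v}) Let $X_t$ be the coordinate process. The Markov property and \eqref{up}, applied to $|\cdot-y|^4$, give
$$
\mathbb E^n_x|X_t-X_s|^4\le C|t-s|^2,\qquad |t-s|\le1.
$$
By Kolmogorov's criterion, $\{\mathbb P_x^n\}_n$ is tight. By (\textit{i}), its finite-dimensional distributions converge to those determined by $e^{-t\Lambda}$. \qed

\section{Proof of Theorem \ref{thm2}}

1.~The function $\Phi(z)/z^2$ increases with $|z|$. So, if $|h|\le L$, then
$$
\langle\Phi(h/a)\rangle\le L^{-2}\Phi(L/a)\|h\|_2^2,\qquad a>0 .
$$
Thus, \emph{for uniformly bounded functions, convergence in $L^2$ implies convergence in $\|\cdot\|_\Phi$}. In particular, $L^2\cap L^\infty\subset L_\Phi$, and $u_n\in C([0,T],L_\Phi)$ for $f\in C_c^\infty$.

\medskip

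2.~Let $f\in C_c^\infty$ with $\|f\|_\Phi\le1$, and let $u=u_n$. Put $S:=\sinh\frac u2$, $W:=\cosh\frac u2$ and $\Theta:=S/W$, so that $\Phi(u)=2S^2$ and $W^2=1+S^2$. Multiplying the equation by $\sinh u=2SW$, we get
\begin{align*}
\frac d{dt}\langle\Phi(u)\rangle+\big\langle(S^2+W^2)|\nabla u|^2\big\rangle&=-2\langle SW,b_n\cdot\nabla u\rangle\\
&\le\big\langle(2+S^2)|b_n|^2\big\rangle+\Big\langle\frac{S^2W^2}{1+W^2}|\nabla u|^2\Big\rangle .
\end{align*}
By \eqref{fbd}, $\|b_nS\|_2^2\le\|W\nabla u\|_2^2+\frac c2\langle\Phi(u)\rangle$. Also, $\frac{S^2W^2}{1+W^2}\le S^2-\frac12\Theta^2$. Hence
\begin{equation}\label{orl}
\frac d{dt}\langle\Phi(u)\rangle+\frac12\|\Theta\nabla u\|_2^2\le2\|b_n\|_2^2+\frac c2\langle\Phi(u)\rangle .
\end{equation}
It follows that $\langle\Phi(u(t))\rangle\le e^{\omega t}$. By convexity, $\Phi(e^{-\omega t}u)\le e^{-\omega t}\Phi(u)$, so $\|u(t)\|_\Phi\le e^{\omega t}$. With Step 1, density and the embedding $L_\Phi\subset L^2$, this proves (\textit{i}).

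Next, multiply the equation by $\Theta$ and use $\nabla\Theta=\frac12(1-\Theta^2)\nabla u$:
$$
\frac d{dt}\langle2\log W\rangle+\frac12\|\nabla u\|_2^2\le\frac12\|b_n\|_2^2+\|\Theta\nabla u\|_2^2 .
$$
We have $0\le2\log W\le\Phi(u)$, and \eqref{orl} bounds the time integral of the last term. By homogeneity, for all $f\in C_c^\infty$,
\begin{equation}\label{orlgrad}
\int_0^T\|\nabla u_n\|_2^2\,dt\le C_T\|f\|_\Phi^2 .
\end{equation}

3.~Let $f\in C_c^\infty$ and $h:=u_n-u_m$. The two equations give
$$
\frac12\frac d{dt}\|h\|_2^2\le\|b_nh\|_2\|\nabla u_n\|_2+\|b_mh\|_2\|\nabla u_m\|_2 .
$$
We have $|h|\le2\|f\|_\infty$, and $h\to0$ locally in measure by Proposition \ref{conv}. Since $b_n\to b$ in $L^2$, dominated convergence shows that $b_nh$ and $b_mh$ tend to zero in $L^2(]0,T[\times\mathbb R^d)$. By \eqref{orlgrad}, $\sup_{t\le T}\|h(t)\|_2\to0$. By Step 1, $u_n$ converges in $C([0,T],L_\Phi)$.

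By (\textit{i}), the convergence extends to all $f\in L_\Phi$, and the limit has the properties listed in (\textit{i}). For $f\in C_c^\infty$, the limit obeys \eqref{orlgrad}. By Proposition \ref{conv}, it solves \eqref{weak} and does not depend on the approximation. These three facts extend to $f\in L_\Phi$ by density, which proves (\textit{ii}) and (\textit{iii}). \qed

\appendix

\section{Resolvent and $L^p\to L^q$ estimates}\label{app}

\subsection{Proof of Theorem \ref{thm1}(\textit{iii})}
By \eqref{up}, the kernels of $e^{-t\Lambda}$ are absolutely continuous. So $e^{-t\Lambda}$ and $(\mu+\Lambda)^{-1}=\int_0^\infty e^{-\mu t}e^{-t\Lambda}dt$ are well defined on $L^\infty$. The claims for $f\in L^\infty$ follow from contractivity and from \eqref{hol}, integrated in $t$.

Since $1+\sigma|y|^2\le(1+4\sigma t)(1+\frac{|y|^2}{4t})$, we have $k_t(\cdot-x)\le Ct^{-d/2}e^t\rho_x$. So \eqref{up} gives
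$$
|e^{-t\Lambda}f(x)|\le Ce^{(\omega_r+1)t}\,t^{-\frac d{2r}}\langle|f|^r\rho_x\rangle^{\frac1r}.
$$
Integrate against $e^{-\mu t}$, and note that $\rho_x\le C\rho_{x'}$ for a nearest point $x'\in\frac12\mathbb Z^d$. This proves \eqref{res}. As $\rho_x\le1$ and $C_c^\infty$ is dense in $L^r$, the resolvent maps $L^r$ into $C_\infty$. \qed

\subsection{Proof of Theorem \ref{thm1}(\textit{iv})}
It suffices to bound $u(t)=e^{-t\Lambda_n}f$, uniformly in $n$, for $0\le f\in C_c^\infty$; one then uses Fatou's lemma and density.

For $p\ge p_\delta$, condition \eqref{eps} holds with $\varepsilon=0$. Apply Lemma \ref{mono} to $f+\eta$, with $t+a$ in place of $t$. Integrating over $[a,a+t]$ and letting $\eta\downarrow0$, we get
$$
\langle u(t)^p\rangle_a^{1/p}\le\Big(1+\frac ta\Big)^{\frac{\delta d}{8(p-1)}}e^{\omega_pt}\langle f^p\rangle_{a+t}^{1/p}.
$$
Multiply by $(4\pi a)^{d/2p}$ and let $a\to\infty$. The result is
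\begin{equation}\label{lp}
\|u(t)\|_p\le e^{\omega_pt}\|f\|_p .
\end{equation}

To reach the endpoint $p=p_\delta$, we use the standard extrapolation argument (see \cite[Ch.\,II]{VSC}). Apply \eqref{up} with exponent $2p$ on the time interval $[\frac t2,t]$. Since $C_{2p}\le C_{2p_\delta}$ and $\omega_{2p}\le\omega_p$,
$$
\|u(t)\|_\infty\le Ce^{\omega_pt/2}\,t^{-\frac d{4p}}\,\|u(\tfrac t2)\|_p^{1/2}\|u(\tfrac t2)\|_\infty^{1/2},\qquad C=C(d,\delta).
$$
By \eqref{lp}, the finite number $m:=\sup_{0<t\le T}t^{d/2p}e^{-\omega_pt}\|u(t)\|_\infty$ therefore satisfies $m\le C'\|f\|_p^{1/2}m^{1/2}$ with $C'=C'(d,\delta)$. This proves (\textit{iv}) for $q=\infty$. The remaining cases follow from \eqref{lp} and $\|u\|_q\le\|u\|_p^{p/q}\|u\|_\infty^{1-p/q}$. \qed

\end{document}
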